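\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.} -- }{$\quad\Box$\par\medskip}
\newcommand{\sub}[1]{\par\medskip{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The essential spectrum of pseudo-differential operators with oscillating symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
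\maketitle

\begin{abstract}
We consider pseudo-differential operators with a symbol or an amplitude $e^{i\Phi}b$, where $b$ has order zero and the real phase $\Phi$ is $o(|\xi|)$. We prove that the essential spectrum is exactly the set of limit values of the symbol at infinity, and we calculate the index outside this set. No non-degeneracy of the phase is assumed, and the condition $\Phi=o(|\xi|)$ is shown to be necessary. As an application, the spectrum of the scattering matrix covers the unit circle for every smooth long-range potential whose regularized integrals over straight lines are unbounded.
\end{abstract}

\noindent\hspace{7mm}{\bf Contents}\\
1. Introduction\\
2. The action on a wave packet\\
3. The dyadic decomposition\\
4. The essential spectrum\\
5. The scattering matrix

\section{Introduction}

Let $X\subset\R^d$ be an open set. A pseudo-differential operator (PDO) in $L_2(X)$ may be given by a symbol,
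\begin{equation}\label{sym}
(Au)(x)=(2\pi)^{-d/2}\int e^{i\la x,\xi\ra}a(x,\xi)\hat u(\xi)\,d\xi,
\qquad a=e^{i\Phi}b,
\end{equation}
or by an amplitude,
\begin{equation}\label{amp}
(Au)(x)=(2\pi)^{-d}\iint e^{i\la x-x',\xi\ra}\ba(x,x',\xi)u(x')\,dx'd\xi,
\qquad \ba=e^{i\Theta}\bb .
\end{equation}
Here the phases $\Phi$ and $\Theta$ are real. The functions $b$ and $\bb$ belong to $\Sy^0$ and are compactly supported in $x$ and in $(x,x')$, respectively. By $\Sy^m$ we denote the H\"ormander class $\Sy^m_{1,0}$, with estimates locally uniform in $x,x'$. In the case (\ref{amp}) we write $a,b,\Phi$ for the restrictions of $\ba,\bb,\Theta$ to the diagonal $x=x'$.

Such operators, with phases from $\Sy^r$, $r<1$, arise in long-range scattering and were studied by Yafaev \cite{Y1}. Their symbols belong to $\Sy^0_{1-r,r}$, so that the usual calculus is available only for $r<1/2$. The main spectral result of \cite{Y1} (Theorems 4.10 and 4.11) says that the spectrum of $A$ contains the circle $|\mu|=|\mu_0|$ provided that, for some $x_0\in X$, $\xi_0\ne0$ and $\lambda\to\infty$,
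\begin{equation}\label{old}
b(x_0,\lambda\xi_0)\to\mu_0\ne0,\qquad
|\Phi(x_0,\lambda\xi_0)|\ge c\lambda^r,\qquad
|\Phi_\xi(x_0,\lambda\xi_0)|\ge c\lambda^{r-1}.
\end{equation}

The purpose of this paper is to find the whole essential spectrum $\ess(A)$, that is, the set of $\mu$ for which $A-\mu$ is not Fredholm. Our only assumption on the phase is
\begin{equation}\label{sublin}
\Theta\in\Sy^1,\qquad \Theta(x,x',\xi)=o(|\xi|)\quad\hbox{as }|\xi|\to\infty,\hbox{ locally uniformly in }x,x',
\end{equation}
or the same condition on $\Phi$ in the case (\ref{sym}). It holds for all phases of order $r<1$. The functions $b$, $\bb$ may take values in $n\times n$ matrices. Let $\Sigma_{x_0}(a)$ be the set of $\mu\in\mathbb C$ such that $\det(a(x_j,\xi_j)-\mu)\to0$ for some sequences $x_j\to x_0$, $|\xi_j|\to\infty$. We prove (Theorem \ref{main}) that
\begin{equation}\label{formula}
\ess(A)=\Sigma(a):=\bigcup_{x_0\in X}\Sigma_{x_0}(a).
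\end{equation}
For $n=1$, the right-hand side is the set of limit values of $a(x,\xi)$ as $|\xi|\to\infty$. In particular, the third condition in (\ref{old}) is superfluous, and in place of the second it suffices that $\Phi(x_0,\lambda\xi_0)$ be unbounded. For example, if $a=e^{i\la\xi\ra^r\phi(x)}b(x)$ with $\phi,b\in C_0^\infty(X)$ and $0<r<1$, then $\ess(A)$ is the union of $b(X)$ and of the circles $|\mu|=|b(x)|$, $x\in\supp\phi$.

For $\mu\notin\Sigma(a)$ we calculate the index of $A-\mu$ (Theorem \ref{index}). We also show that no wider class of phases is possible: for a real $\Phi\in\Sy^1$, formula (\ref{formula}) holds for all $b$ if and only if $\Phi=o(|\xi|)$ (Theorem \ref{sharp}).

For operators of class $\Sy^0$, formula (\ref{formula}) is classical and goes back to Gohberg \cite{Go}; see also \cite{Gr} and, for recent extensions, \cite{JM}. For $r<1/2$ it follows from the standard calculus. For $r\ge1/2$ we know of no result on this class beyond the inclusion proved in \cite{Y1}. The difficulty is that $A$ then moves a wave packet by a distance which may be much larger than the size of the packet.

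\medskip

In Sections 2 and 3 we show that, at high frequencies, $A$ acts in the wave packet representation as a weighted shift. That Fourier integral operators transport wave packets is a principle due to C\'ordoba and Fefferman \cite{CF}. Our model operators are of the type studied by Asada and Fujiwara \cite{AF}, and approximations related to Proposition \ref{shift} can be found in \cite{CGN}. We give direct proofs of the estimates we need.

Formula (\ref{formula}) is proved in Section 4. Weyl sequences are constructed by adding wave packets along a piece of an orbit of the shift. This device is familiar from the theory of weighted shift operators \cite{AL}, and it replaces the solution of an eikonal equation in \cite{Y1}. The opposite inclusion rests on a simple observation. If $e^{i\Phi}$ omits a value in some region, then $\Phi$ oscillates there by at most $2\pi$, and therefore the shift is negligible.

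\medskip

Section 5 is devoted to the scattering matrix for a potential $V$ decaying, in the sense of symbols, as $|x|^{-\rho}$, $\rho>0$. It is known that its spectrum covers the unit circle $\T$ under non-degeneracy assumptions on $V$; see Yafaev \cite{Y2} for $\rho>1/2$ and Roux and Yafaev \cite{RY} for the general case. Nakamura \cite{N1} represented the scattering matrix as a Fourier integral operator and suggested that its phase should decide the spectral properties. For $\rho=1$ he also determined the type of the spectrum in some examples \cite{N2}. Combining (\ref{formula}) with the representation of \cite{RY,Y3}, we prove that, for every $\rho>0$, the spectrum covers $\T$ at all energies as soon as the function
\begin{equation}\label{xray}
\bV(x,\omega)=\int_{-\infty}^\infty\bigl(V(x+t\omega)-V(t\omega)\bigr)dt,\qquad |\omega|=1,
\end{equation}
is unbounded. This includes every $V$ which fails to be $O(|x|^{-s})$ for some $s<1$. The case of bounded $\bV$ is also settled (Theorem \ref{scat}). The type of the spectrum is not discussed.

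\section{The action on a wave packet}

\sub{2.1} For $z=(q,\eta)\in\R^{2d}$ we set
\[
(\tau_zu)(x)=e^{i\la\eta,x-q\ra}u(x-q),\qquad g(x)=\pi^{-d/4}e^{-|x|^2/2},\qquad g_z=\tau_zg .
\]
If $z'=(q',\eta')$, then
\begin{equation}\label{weyl}
\tau_z\tau_{z'}=e^{i\la\eta,q'\ra}\tau_{z+z'},\qquad |(g_z,g_{z'})|=e^{-|z-z'|^2/4}.
\end{equation}
The operator $(Wu)(z)=(2\pi)^{-d/2}(u,g_z)$ maps $L_2(\R^d)$ isometrically into $L_2(\R^{2d})$. On vector-functions it acts componentwise. Put
\[
u^\sharp(z)=\int\la z'\ra^{-2d-1}|(Wu)(z+z')|\,dz',\qquad \la z\ra=(1+|z|^2)^{1/2}.
\]
Then $\|u^\sharp\|\le C\|u\|$ by the Young inequality. Since $W$ is isometric,
\begin{equation}\label{dom}
|(\tau_z^{-1}u,h)|\le\delta\,u^\sharp(z)\qquad\hbox{whenever}\qquad |(Wh)(z')|\le\delta\la z'\ra^{-2d-1}\ \hbox{ for all }z'.
\end{equation}

Let $c=(x,y,\xi)\in\R^{3d}$. Consider the oscillatory integral
\[
(T(\Psi,p)u)(x)=(2\pi)^{-d}\iint e^{i\la x-y,\xi\ra+i\Psi(c)}p(c)u(y)\,dyd\xi ,
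\]
where $\Psi$ is real and the functions $\Psi''$ and $p$ are bounded together with all their derivatives. We call the pair $(\Psi,p)$ {\it $\eps$-flat} if
\[
|\partial^\alpha\Psi|\le\eps\quad(2\le|\alpha|\le5d+5),\qquad
|\partial^\alpha p|\le\eps\quad(1\le|\alpha|\le5d+5).
\]
No bound on $\Psi'$ is imposed. In this section $(\Psi,p)$ is $\eps$-flat, $\eps$ is small enough, and $T=T(\Psi,p)$. Constants $C$ may depend on $d$, $n$ and an upper bound for $|p|$. Estimates for a matrix $p$ can be checked entry by entry, so in the proofs we suppose that $p$ is scalar. Note that $T^*$ corresponds to the $\eps$-flat pair $(-\Psi(y,x,\xi),\,p(y,x,\xi)^*)$.

\begin{lemma}\label{flat}
Let $\Psi(0)=0$ and $\Psi'(0)=0$. Then, for every Schwartz function $f$,
\[
|(W(T-p(0))f)(w)|\le C_f\,\eps\la w\ra^{-2d-1}.
\]
In particular, $\|Tf-p(0)f\|\le C_f\,\eps$.
\end{lemma}
\begin{proof}
We have
\[
T-p(0)=T(0,p-p(0))+i\int_0^1T(t\Psi,\Psi p)\,dt .
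\]
The amplitudes $p-p(0)$ and $\Psi p$, as well as their derivatives up to the order $5d+5$, are bounded by $C\eps\la c\ra^2$. Let $p_1$ be either of them and let $w=(q,\eta)$. We have to estimate
\[
\int e^{i\varphi(c)}p_1(c)f(y)g(x-q)\,dc,\qquad \varphi=\la x-y,\xi\ra-\la x,\eta\ra+t\Psi(c),\quad 0\le t\le1 .
\]
The linear map $(c,w)\mapsto(\xi-\eta,-\xi,x-y,y,x-q)$ is invertible, and $|\Psi'(c)|\le C\eps|c|$. For small $\eps$ this gives
\[
|c|+|w|\le C(|\varphi'(c)|+|y|+|x-q|).
\]
Let us integrate by parts $l=5d+4$ times using the operator $\la\varphi'\ra^{-2}(1-i\la\varphi',\nabla_c\ra)$, which preserves $e^{i\varphi}$. Since the derivatives of $\varphi'$ are bounded, the new integrand does not exceed
\[
C_f\,\eps\la c\ra^2\la\varphi'\ra^{-l}\la y\ra^{-l}\la x-q\ra^{-l}\le C_f\,\eps\la c\ra^{-3d-1}\la w\ra^{-2d-1}.
\]
It remains to integrate over $c$.
\end{proof}

The same integration by parts gives a meaning to all the oscillatory integrals above, as continuous forms on the Schwartz space.

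\sub{2.2} On the critical set $\mathcal C=\{c:\ x-y+\Psi_\xi(c)=0\}$ we introduce the functions
\[
z=(y,\xi-\Psi_y(c)),\quad w=(x,\xi+\Psi_x(c)),\quad m=(x,\xi),\quad \theta=\la x-y,\xi\ra+\Psi(c).
\]
The derivative of the map $c\mapsto(x-y+\Psi_\xi,z)$ differs by $O(\eps)$ from a fixed invertible matrix, and the same is true with $w$ or $m$ in place of $z$. Hence each of $z,w,m$ is a global coordinate on $\mathcal C$. The diffeomorphism $\kappa:z\mapsto w$ of $\R^{2d}$ satisfies
\begin{equation}\label{kappa}
|\kappa'-I|\le C\eps .
\end{equation}
On $\mathcal C$ we have $d\theta=\la\xi+\Psi_x,dx\ra-\la\xi-\Psi_y,dy\ra$. Thus $\kappa$ is symplectic and preserves the Lebesgue measure.

For $c\in\mathcal C$ set $T_c=T(\Psi_c,p_c)$, where
\[
\Psi_c(c')=\Psi(c+c')-\Psi(c)-\la\Psi'(c),c'\ra,\qquad p_c(c')=p(c+c').
\]
Lemma \ref{flat} applies to $T_c$ and to $T_c^*$. Shifting the variables of integration by $c$ and then using (\ref{weyl}), we find that
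\begin{equation}\label{normal}
T\tau_z=e^{i\theta}\tau_wT_c,\qquad e^{i\theta}\tau_w=e^{i\vartheta}\tau_z\tau_v,
\end{equation}
where
\[
v=w-z=(-\Psi_\xi(c),\,\Psi_x(c)+\Psi_y(c)),\qquad \vartheta=\Psi(c)+\la\Psi_y(c),x-y\ra .
\]
Let us compare these quantities with the diagonal phase $\Psi_0(x,\xi)=\Psi(x,x,\xi)$. Since $|x-y|\le|v|$, the Taylor formula in the variable $y$ shows that $v$ differs from $(-\partial_\xi\Psi_0,\partial_x\Psi_0)(m)$ by at most $C\eps|v|$, and that
\begin{equation}\label{diag}
|v|\le2|\Psi_0'(m)|,\qquad |\vartheta-\Psi_0(m)|\le C\eps|v|^2 .
\end{equation}

Define the unitary operator $U$ and the multiplication operator $P$ in $L_2(\R^{2d})$ by
\[
(UF)(w)=e^{i\theta}F(z),\qquad (PF)(z)=p(c)F(z),\qquad c\in\mathcal C .
\]

\begin{proposition}\label{shift}
The operator $T$ is bounded, and
\begin{equation}\label{inter}
\|WT-UPW\|\le C\eps .
\end{equation}
Moreover, if $c\in\mathcal C$ and $|\Psi_0'(m)|\le1/2$, then $|(Wu)(w)|\le Cu^\sharp(z)$ and
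\begin{equation}\label{point}
|(WTu)(w)-e^{i\Psi_0(m)}p(c)(Wu)(w)|\le C(\eps+|\Psi_0'(m)|)\,u^\sharp(z).
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{normal}), $(Tu,g_w)=e^{i\theta}(\tau_z^{-1}u,T_c^*g)$. Lemma \ref{flat} and (\ref{dom}) with $h=T_c^*g-\overline{p(c)}g$ give
\begin{equation}\label{point0}
|(WTu)(w)-e^{i\theta}p(c)(Wu)(z)|\le C\eps\,u^\sharp(z).
\end{equation}
Since $dw=dz$, this implies (\ref{inter}). Now let $|\Psi_0'(m)|\le1/2$, so that $|v|\le1$. The second identity in (\ref{normal}) shows that
\[
e^{i\vartheta}(u,g_w)=e^{i\theta}(\tau_z^{-1}u,g_v).
\]
By (\ref{dom}) with $h=g_v$, this is $O(u^\sharp(z))$. By (\ref{dom}) with $h=g-g_v$, it differs from $e^{i\theta}(u,g_z)$ by $O(|v|u^\sharp(z))$. Together with (\ref{diag}) and (\ref{point0}), this yields (\ref{point}).
\end{proof}

\section{The dyadic decomposition}

\sub{3.1} We begin with some reductions. Multiplying the phase by a cut-off, we may suppose that it is compactly supported in the space variables. Interpolation between (\ref{sublin}) and the bounds on higher derivatives shows that
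\begin{equation}\label{small}
\partial_\xi^\alpha\partial^\beta_{x,x'}\Theta=o(|\xi|^{1-|\alpha|})\qquad\hbox{for all }\alpha,\beta .
\end{equation}
Let $A$ be given by (\ref{sym}), and let $\chi\in C_0^\infty(X)$ be equal to $1$ near the $x$-support of $b$. On the support of $b(x,\xi)(1-\chi(x'))$ we have $|x-x'|\ge c>0$, and $|x-x'+\Phi_\xi|\ge|x-x'|/2$ for large $|\xi|$. Integration by parts in $\xi$ shows that the kernel of $A(1-\chi)$ is $O(\la x'\ra^{-N})$ for every $N$, so this operator is Hilbert--Schmidt. The operator $A\chi$ has the form (\ref{amp}) with the same function $a$. Therefore it suffices to treat (\ref{amp}). Extending $A$ by zero, we may also suppose that $X=\R^d$. This does not affect (\ref{formula}), both sides of which always contain $0$.

For $u\in C_0^\infty$, the integral over $x'$ in (\ref{amp}) is $O(\la\xi\ra^{-N})$ by (\ref{small}), so that $Au$ is well defined. The adjoint operator has the amplitude $\ba(x',x,\xi)^*$, which is of the same class.

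We say that a family of amplitudes is {\it uniform} if their supports in $(x,x')$ lie in one compact set, the functions $\bb$ and $\Theta$ are bounded in $\Sy^0$ and $\Sy^1$, and (\ref{sublin}) holds uniformly. All estimates of this section are uniform for such families.

Let $A[\sigma]$ be the operator with the amplitude $\ba(x,x',\xi)\sigma(\xi/\lambda)$, where $\lambda$ is a large parameter.

\begin{lemma}\label{freq}
Let $\sigma_1,\sigma_2\in C^\infty(\R^d)$ have disjoint supports and be constant outside a ball. Then the Hilbert--Schmidt norms of $\sigma_1(D/\lambda)A[\sigma_2]$ and $A[\sigma_2]\sigma_1(D/\lambda)$ are $O(\lambda^{-N})$ for every $N$.
\end{lemma}
\begin{proof}
Up to a constant factor, the composition of the first operator with the Fourier transform has the kernel
\[
\sigma_1(\eta/\lambda)\int\sigma_2(\xi/\lambda)e^{-i\la x',\xi\ra}\Bigl(\int e^{i\la x,\xi-\eta\ra+i\Theta}\bb\,dx\Bigr)d\xi .
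\]
One of the two supports is compact, so that here $|\xi-\eta|\ge c\varrho$, where $\varrho=\lambda+|\xi|+|\eta|$. For large $\lambda$ we have $|\Theta_x|\le c\varrho/2$, and all $x$-derivatives of $\Theta$ are $O(\varrho)$. Integrating by parts, we see that the inner integral is $O(\varrho^{-N})$ for every $N$. It is compactly supported in $x'$, which gives the estimate. For the second operator we pass to the adjoint.
\end{proof}

\sub{3.2} Choose $\psi_0,\psi_1,\psi_2\in C_0^\infty(\R^d\setminus\{0\})$ with values in $[0,1]$ such that $\psi_0=1$ near the unit sphere, $\psi_{l+1}=1$ near $\supp\psi_l$, and $\sum_{j\in\mathbb Z}\psi_0(2^{-j}\xi)^2=1$ for $\xi\ne0$. Set
\[
Q_\lambda=\psi_0(D/\lambda),\qquad \tilde Q_\lambda=\psi_2(D/\lambda),\qquad A_\lambda=A[\psi_1],
\]
and let $(J_\lambda u)(x)=\lambda^{-d/4}u(\lambda^{-1/2}x)$. Then $J_\lambda A_\lambda J_\lambda^{-1}=T(\Psi,p)$, where
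\begin{gather*}
\Psi(c)=\lambda\phi_\lambda(\lambda^{-1/2}c),\qquad \phi_\lambda(x,y,\eta)=\lambda^{-1}\Theta(x,y,\lambda\eta)\psi_2(\eta),\\
p(c)=\bb_\lambda(\lambda^{-1/2}c),\qquad \bb_\lambda(x,y,\eta)=\bb(x,y,\lambda\eta)\psi_1(\eta).
\end{gather*}
All derivatives of $\bb_\lambda$ are bounded uniformly in $\lambda$, and all derivatives of $\phi_\lambda$ tend to zero by (\ref{small}). Hence this pair is $\eps(\lambda)$-flat with $\eps(\lambda)\to0$. Furthermore, $\sup|\Psi'|=o(\lambda^{1/2})$, so that, uniformly on $\mathcal C$,
\begin{equation}\label{near}
|x-y|+|z-m|+|w-m|=o(\lambda^{1/2}).
\end{equation}

Let $U_\lambda$ be the corresponding operator $U$, let $W_\lambda=WJ_\lambda$ and $b_\lambda(x,\eta)=\bb_\lambda(x,x,\eta)$. Denote by $M_\lambda(\sigma)$ the multiplication by $\sigma(\lambda^{-1/2}z)$ in $L_2(\R^{2d})$. It follows from (\ref{inter}) and (\ref{near}) that, for every scalar bounded Lipschitz function $\sigma$,
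\begin{equation}\label{model}
\|W_\lambda A_\lambda-U_\lambda M_\lambda(b_\lambda)W_\lambda\|\to0,\qquad \|[U_\lambda,M_\lambda(\sigma)]\|\to0
\end{equation}
as $\lambda\to\infty$. Applying (\ref{inter}) with $\Psi=0$, we also obtain, for $\chi,\psi\in C_0^\infty(\R^d)$,
\begin{equation}\label{cut}
\|W_\lambda\chi-M_\lambda(\chi(x))W_\lambda\|\to0,\qquad
\|W_\lambda\psi(D/\lambda)-M_\lambda(\psi(\eta))W_\lambda\|\to0 .
\end{equation}
Since $W_\lambda$ is isometric, (\ref{model}) and (\ref{cut}) imply that $\|[Q_\lambda,A_\lambda]\|\to0$. Now we use the identity
\[
Q_\lambda A-A_\lambda Q_\lambda=Q_\lambda A[1-\psi_1]+[Q_\lambda,A_\lambda]\tilde Q_\lambda+Q_\lambda A_\lambda(I-\tilde Q_\lambda).
\]
The first and the last terms are estimated by Lemma \ref{freq}. Thus
\begin{equation}\label{dyad}
\|Q_\lambda Au-A_\lambda Q_\lambda u\|\le o(1)\|\tilde Q_\lambda u\|+C\lambda^{-1}\|u\| .
\end{equation}

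\begin{proposition}\label{bdd}
Under assumption $(\ref{sublin})$ the operator $A$ is bounded. It is compact if $a(x,\xi)\to0$ uniformly as $|\xi|\to\infty$.
\end{proposition}
\begin{proof}
Put
\begin{equation}\label{low}
E=I-\sum_{j\ge j_0}Q_{2^j}^2 .
\end{equation}
Then $0\le E\le I$ and $E=\sigma_1(2^{-j_0}D)$ with $\sigma_1\in C_0^\infty$. For large $j_0$ the operator $EA$ is Hilbert--Schmidt. Indeed, the part of the amplitude with large $|\xi|$ is covered by Lemma \ref{freq}, and the remaining part gives a bounded compactly supported kernel. By (\ref{model}), $\|A_\lambda\|\le\sup|b_\lambda|+o(1)$. Since $\sum_j\|\tilde Q_{2^j}u\|^2\le C\|u\|^2$, estimate (\ref{dyad}) gives
\[
\|(I-E)Au\|^2\le\sum_{j\ge j_0}\|Q_{2^j}Au\|^2\le\Bigl(\,\sup_{j\ge j_0}\sup|b_{2^j}|+o(1)\Bigr)^2\|u\|^2
\]
as $j_0\to\infty$. Both assertions follow.
\end{proof}

\section{The essential spectrum}

A {\it Weyl sequence} for $A-\mu$ is a normalized sequence $u_j$ such that $u_j\to0$ weakly and $\|(A-\mu)u_j\|\to0$. Condition (\ref{sublin}) is assumed in subsections 4.1--4.4.

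\sub{4.1} We first show that $\Sigma(a)\subset\ess(A)$.

\begin{proposition}\label{lower}
If $\mu\in\Sigma_{x_0}(a)$, then $A-\mu$ has a Weyl sequence supported in any given neighbourhood of $x_0$.
\end{proposition}
\begin{proof}
Let $x_j\to x_0$, $\lambda_j=|\xi_j|\to\infty$ and $\det(a(x_j,\xi_j)-\mu)\to0$. Passing to a subsequence, we may suppose that
\[
\xi_j/\lambda_j\to\eta_0,\qquad b(x_j,\xi_j)\to B,\qquad e^{i\Phi(x_j,\xi_j)}\to\zeta .
\]
Then $\zeta Be=\mu e$ for some unit vector $e\in\mathbb C^n$. Let $T_j=J_{\lambda_j}A_{\lambda_j}J_{\lambda_j}^{-1}$. Consider the point $c_j$ of its critical set with the coordinate $m_j=(\lambda_j^{1/2}x_j,\lambda_j^{-1/2}\xi_j)$, and let $z_j,v_j,\vartheta_j$ be the values of $z,v,\vartheta$ at this point. Note that $\Psi_0(m_j)=\Phi(x_j,\xi_j)$. We fix $\delta>0$ and construct, along a subsequence, functions $f_j$ such that
\begin{equation}\label{quasi}
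\|f_j\|\to1,\qquad \limsup\|(T_j-\mu)f_j\|\le|\mu|\delta .
\end{equation}
It suffices to consider two cases.

Suppose first that $v_j\to v$. Then $e^{i\vartheta_j}\to\zeta$ by (\ref{diag}). The point $1$ belongs to the spectrum of $\tau_v$. This is obvious for $v=0$. If $v=(q,\eta)\ne0$, then $\tau_v$ is a unimodular multiple of $\exp i(\la\eta,x\ra-\la q,D\ra)$, so its spectrum is $\T$. Choose a normalized Schwartz function $f$ with $\|\tau_vf-f\|\le\delta$ and set $f_j=\tau_{z_j}f\,e$. By (\ref{normal}) and Lemma \ref{flat},
\[
T_jf_j=\zeta\,\tau_{z_j}\tau_vf\,Be+o(1)=\mu\,\tau_{z_j}\tau_vf\,e+o(1),
\]
which gives (\ref{quasi}).

Suppose now that $|v_j|\to\infty$. Fix an integer $L\ge4\delta^{-2}$ and consider the orbit $z^0=z_j$, $z^{l+1}=\kappa(z^l)$, $0\le l<L$ (we omit the index $j$). By (\ref{kappa}), $z^{l+1}-z^l=v_j+o(|v_j|)$. Hence the distances between these points tend to infinity, and the functions $g_{z^l}$ are asymptotically orthonormal by (\ref{weyl}). On the other hand, $z^l-m_j=o(\lambda_j^{1/2})$ by (\ref{near}), so the values of $p$ at the corresponding critical points tend to $B$. Thus (\ref{normal}) and Lemma \ref{flat} give
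\[
T_j(g_{z^l}e)=\mu\zeta^{-1}e^{i\theta_l}g_{z^{l+1}}e+o(1)
\]
with real numbers $\theta_l$. Put $\gamma_0=1$, $\gamma_{l+1}=\zeta^{-1}e^{i\theta_l}\gamma_l$ and $h_l=\gamma_lg_{z^l}e$. Then $T_jh_l=\mu h_{l+1}+o(1)$. For $f_j=L^{-1/2}(h_0+\dots+h_{L-1})$ we obtain
\[
(T_j-\mu)f_j=\mu L^{-1/2}(h_L-h_0)+o(1),
\]
and (\ref{quasi}) holds again.

In both cases $f_j$ is a combination, with bounded coefficients, of a fixed number of functions $\tau_zf$, where $f$ is a fixed Schwartz function and $\lambda_j^{-1/2}z\to(x_0,\eta_0)$. Therefore $u_j=J_{\lambda_j}^{-1}f_j$ satisfies $(I-Q_{\lambda_j})u_j\to0$, and $(1-\chi)u_j\to0$ for every $\chi\in C_0^\infty$ equal to $1$ near $x_0$. In particular, $u_j\to0$ weakly. By Lemma \ref{freq} and Proposition \ref{bdd}, $(A-A_{\lambda_j})u_j\to0$. Hence $\limsup\|(A-\mu)\chi u_j\|\le|\mu|\delta$. Letting $\delta\to0$ and choosing a diagonal sequence, we obtain the required Weyl sequence.
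\end{proof}

\sub{4.2} To prove the opposite inclusion, we fix $\chi\in C_0^\infty(\R^d)$ and assume that
\begin{equation}\label{ell}
|(a(x,\xi)-\mu)^{-1}|\le C_0\qquad\hbox{for }x\in\supp\chi,\ |\xi|\ge R .
\end{equation}
The estimates of this subsection are uniform for uniform families of amplitudes satisfying (\ref{ell}) with the same $C_0$ and $R$.

\begin{lemma}\label{key}
Under assumption $(\ref{ell})$, for all sufficiently large $\lambda$ and all $u$ with $\supp\hat u\subset\lambda\supp\psi_0$,
\[
\|u\|\le C\bigl(\|(A_\lambda-\mu)u\|+\|(1-\chi)u\|\bigr).
\]
\end{lemma}
\begin{proof}
Otherwise there exist $\lambda_j\to\infty$ and normalized functions $u_j$ of this type for which both norms on the right tend to zero. (In the case of a family, the amplitude may also depend on $j$.) We write the index $j$ in place of $\lambda_j$ and set $F_j=W_ju_j$. By (\ref{model}),
\begin{equation}\label{eqF}
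\|(U_jM_j(b_j)-\mu)F_j\|\to0 .
\end{equation}
We use a semiclassical defect measure (cf. \cite{Z}). Let $\nu_j$ be the image of the probability measure $|F_j(z)|^2dz$ under the map $z\mapsto\lambda_j^{-1/2}z$. By (\ref{cut}), a subsequence of $\nu_j$ converges weakly to a probability measure $\nu$ supported in $\{\chi=1\}\times\supp\psi_0$. Choose $z_0\in\supp\nu$ and let $\mathcal B_\delta$ be the open ball of radius $\delta$ centred at $z_0$. We may suppose that $b_j(z_0)\to B$. Then
\begin{equation}\label{freeze}
|b_j-B|\le C\delta+o(1)\qquad\hbox{on }\mathcal B_{3\delta}.
\end{equation}

Suppose first that $\zeta B-\mu$ is invertible for all $\zeta\in\T$. The operator $U_j$ is unitary and scalar, so the spectral theorem gives $\|(U_jB-\mu)^{-1}\|\le C_1$, where $C_1=\max_\zeta|(\zeta B-\mu)^{-1}|$. Take $\sigma\in C_0^\infty(\mathcal B_\delta)$ with $\sigma(z_0)\ne0$ and set $G_j=M_j(\sigma)F_j$. Then $\|G_j\|^2\to\int|\sigma|^2d\nu>0$. By (\ref{model}), relation (\ref{eqF}) remains true for $G_j$. In view of (\ref{freeze}),
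\[
\|G_j\|\le C_1\|(U_jB-\mu)G_j\|\le C_1C\delta\|G_j\|+o(1),
\]
which is impossible for small $\delta$.

Suppose now that $\zeta B-\mu$ is singular for some $\zeta\in\T$. Let $\delta$ be small and $j$ large. For $m=\lambda_j^{1/2}(x,\eta)$ with $(x,\eta)\in\mathcal B_{3\delta}$ we have $x\in\supp\chi$ and
\[
a(x,\lambda_j\eta)=e^{i\Psi_0(m)}b_j(x,\eta).
\]
By (\ref{ell}) and (\ref{freeze}), the matrix $e^{i\Psi_0(m)}B-\mu$ is invertible. Hence $e^{i\Psi_0}\ne\zeta$ on the ball $\lambda_j^{1/2}\mathcal B_{3\delta}$, and so the oscillation of $\Psi_0$ on this ball does not exceed $2\pi$. Since $|\Psi_0''|\le C\eps(\lambda_j)$, the Taylor formula gives
\[
|\Psi_0'(m)|\le2\pi t^{-1}+C\eps(\lambda_j)t,\qquad m\in\lambda_j^{1/2}\mathcal B_{2\delta},\quad 0<t<\delta\lambda_j^{1/2}.
\]
Thus $\Psi_0'\to0$ uniformly on $\lambda_j^{1/2}\mathcal B_{2\delta}$.

Let $c$ be a critical point with $w\in\lambda_j^{1/2}\mathcal B_\delta$. By (\ref{near}), $m=\lambda_j^{1/2}(x,\eta)$ with $(x,\eta)\in\mathcal B_{2\delta}$, and $p(c)=b_j(x,\eta)+o(1)$. Therefore Proposition \ref{shift} and (\ref{ell}) yield
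\[
C_0^{-1}|F_j(w)|\le|(a(x,\lambda_j\eta)-\mu)F_j(w)|\le|(W_j(A_j-\mu)u_j)(w)|+o(1)(J_ju_j)^\sharp(z).
\]
Squaring and integrating over $w$, we see that $\nu_j(\mathcal B_\delta)\to0$. This contradicts the choice of $z_0$.
\end{proof}

\begin{proposition}\label{upper}
Under assumption $(\ref{ell})$, for all $u\in L_2$,
\[
\|u\|\le C\bigl(\|(A-\mu)u\|+\|(1-\chi)u\|+\|\la D\ra^{-1}\chi u\|\bigr).
\]
\end{proposition}
\begin{proof}
We apply Lemma \ref{key} to $Q_\lambda u$ and use (\ref{dyad}) and the elementary bound $\|[Q_\lambda,\chi]\|\le C\lambda^{-1}$. This gives
\[
\|Q_\lambda u\|\le C\|Q_\lambda(A-\mu)u\|+C\|Q_\lambda(1-\chi)u\|+o(1)\|\tilde Q_\lambda u\|+C\lambda^{-1}\|u\| .
\]
Let us sum the squares of these inequalities over $\lambda=2^j$, $j\ge j_0$. If $j_0$ is large, the last two terms contribute at most $\|u\|^2/2$. It remains to note that operator (\ref{low}) satisfies $(Eu,u)\le C\|\la D\ra^{-1}u\|^2$, and that $\|\la D\ra^{-1}u\|\le\|\la D\ra^{-1}\chi u\|+\|(1-\chi)u\|$.
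\end{proof}

\sub{4.3} Let $\mu\notin\Sigma(a)$. Then $\mu\ne0$, and the bound (\ref{ell}) holds for all $x$. Choose $\chi=1$ on the $x$-support of the amplitude, so that $(1-\chi)u=-\mu^{-1}(1-\chi)(A-\mu)u$. Proposition \ref{upper} now gives
\begin{equation}\label{fred}
\|u\|\le C(\|(A-\mu)u\|+\|Ku\|),
\end{equation}
where $K=\la D\ra^{-1}\chi$ is compact. An estimate of the same form holds for $A^*-\bar\mu$. Hence $A-\mu$ is Fredholm. Together with Proposition \ref{lower}, this proves our main result.

\begin{theorem}\label{main}
Let $A$ be defined by $(\ref{sym})$ or $(\ref{amp})$, where $b$ or $\bb$ is a matrix-valued function of class $\Sy^0$, compactly supported in the space variables. Suppose that the real phase satisfies $(\ref{sublin})$. Then $A$ is bounded in $L_2(X;\mathbb C^n)$ and
\[
\ess(A)=\Sigma(a).
\]
For every $\mu\in\Sigma(a)$, the operator $A-\mu$ has a Weyl sequence.
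\end{theorem}

A continuous unbounded function on a half-line takes every value modulo $2\pi$ at arbitrarily distant points. This gives the following strengthening of Theorems 4.10 and 4.11 of \cite{Y1}.

\begin{corollary}
Let $n=1$. Suppose that, for some $x_0\in X$ and $\xi_0\ne0$, we have $b(x_0,\lambda\xi_0)\to\mu_0$ and $\Phi(x_0,\lambda\xi_0)$ is unbounded as $\lambda\to\infty$. Then $\ess(A)$ contains the circle $|\mu|=|\mu_0|$.
\end{corollary}

\sub{4.4} The index is also the same as in the classical theory.

\begin{theorem}\label{index}
Under the assumptions of Theorem $\ref{main}$, let $\mu\notin\Sigma(a)$ and let $\lambda$ be sufficiently large. Then $\ind(A-\mu)=\ind(A^0-\mu)$, where $A^0$ is a classical PDO of order zero with a compactly supported kernel and the principal symbol $a(x,\lambda\xi/|\xi|)$. In particular, if $n=1$, then $\ind(A-\mu)=0$ for $d\ge2$, and for $d=1$
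\[
\ind(A-\mu)={\rm wind}\,(a(\cdot,-\lambda)-\mu)-{\rm wind}\,(a(\cdot,\lambda)-\mu).
\]
\end{theorem}
\begin{proof}
Choose a smooth map $\gamma$ of $\R^d$ such that $\gamma(\xi)=\xi$ for $|\xi|\le1$, $\gamma(\xi)=2\xi/|\xi|$ for $|\xi|\ge3$, and $1\le|\gamma(\xi)|\le|\xi|$ for $|\xi|\ge1$. Put $\gamma_s(\xi)=s\gamma(\xi/s)$, $s\ge\max\{1,R\}$, and let $A^{(s)}$ have the amplitude $\ba(x,x',\gamma_s(\xi))$. This is a classical PDO with the principal symbol $a(x,2s\xi/|\xi|)$. Since
\[
|\gamma_s(\xi)|\le|\xi|,\qquad |\partial^\alpha\gamma_s(\xi)|\le C_\alpha\la\gamma_s(\xi)\ra\la\xi\ra^{-|\alpha|},
\]
these amplitudes form a uniform family, and they satisfy (\ref{ell}) with the same constants. Hence the operators $H_s=A^{(s)}-\mu$ are uniformly bounded, and (\ref{fred}) holds for them and for their adjoints uniformly in $s$. Put $H_\infty=A-\mu$. As $s\to\infty$, we have $H_s\to H_\infty$ and $H_s^*\to H_\infty^*$ on $C_0^\infty$, and therefore strongly.

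Let $\mathcal N=\ker H_\infty$, $\mathcal N_*=\ker H_\infty^*$, and let $\Pi$ be the orthogonal projection on $\mathcal N$. Define
\[
\mathbf H_s:L_2\oplus\mathcal N_*\to L_2\oplus\mathcal N,\qquad \mathbf H_s(u,f)=(H_su+f,\Pi u).
\]
Then $\mathbf H_\infty$ is invertible and $\ind\mathbf H_s=\ind H_s-\ind H_\infty$. Suppose that $\mathbf H_{s_j}(u_j,f_j)=0$ for normalized pairs $(u_j,f_j)$ and $s_j\to\infty$. Since $\mathbf H_s^*\to\mathbf H_\infty^*$ strongly, every weak limit point of these pairs lies in $\ker\mathbf H_\infty=\{0\}$. Thus $f_j\to0$ and $Ku_j\to0$, and (\ref{fred}) gives $u_j\to0$, a contradiction. The same argument applies to $\mathbf H_s^*$. So $\mathbf H_s$ is invertible for large $s$, and $\ind H_s=\ind H_\infty$.

Let $n=1$. If $d\ge2$, then the function $1-\mu^{-1}a(x,\lambda\omega)$, $|\omega|=1$, equals $e^{\ell(x,\omega)}$ with a smooth $\ell$ vanishing for large $|x|$. The homotopy $e^{t\ell}$ shows that the index is zero. For $d=1$ we use the classical formula for the index of a singular integral operator.
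\end{proof}

\sub{4.5} Finally, we check that no phase of order one outside the class (\ref{sublin}) can be allowed.

\begin{theorem}\label{sharp}
Let $\Phi\in\Sy^1$ be real. The operator $(\ref{sym})$ is bounded and satisfies $(\ref{formula})$ for every scalar $b\in\Sy^0$ compactly supported in $x$ if and only if $\Phi=o(|\xi|)$ locally uniformly in $x$.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}. If $\Phi$ is not $o(|\xi|)$, then $\Phi_\xi$ does not tend to zero locally uniformly. Since $\Phi_\xi\in\Sy^0$, there exist $x_0\in X$ and $\xi_j$, with $|\xi_{j+1}|\ge4|\xi_j|\ge4$, such that $\Phi_\xi(x_0,\xi_j)\to v\ne0$. Let $\beta\in C_0^\infty$ be supported in the unit ball, $\beta(0)=1$, and
\[
b(x,\xi)=\beta\Bigl(\frac{x-x_0}{\delta}\Bigr)\sum_{j\ge j_0}\beta\Bigl(\frac{\xi-\xi_j}{\delta|\xi_j|}\Bigr).
\]
Then $b\in\Sy^0$. If $\delta\le|v|/16$ is small and $j_0$ is large, then $|\Phi_\xi-v|\le|v|/4$ on $\supp b$. Moreover, $|a(x_0,\xi_j)|=1$, so that $\Sigma(a)$ meets $\T$.

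Take $\chi\in C_0^\infty(X)$ equal to $1$ for $|x-x_0|\le\delta$ and to $0$ for $|x-x_0|\ge2\delta$. On the support of $b(x,\xi)\chi(x')$ we have $|x-x'+\Phi_\xi|\ge|v|/2$. Each integration by parts in $\xi$ gains a factor $\la\xi\ra^{-1}$, so the kernel of $A\chi$ is bounded and compactly supported. If $A$ is bounded, then $A^2=(A\chi)A$ is compact and $\ess(A)=\{0\}\ne\Sigma(a)$.
\end{proof}

\section{The scattering matrix}

\sub{5.1} Since Propositions \ref{lower} and \ref{upper} are local, they extend to manifolds. Let $S$ be a bounded operator in $L_2$ on a compact manifold. Assume that $\varphi S\varphi'$ is compact for all smooth functions $\varphi,\varphi'$ with disjoint supports. Assume also that every point $x_0$ has a chart $\mathcal U$ and an amplitude $\ba=e^{i\Theta}\bb$ in this chart, with $\bb\in\Sy^0$ and $\Theta$ satisfying (\ref{sublin}), for which the following holds. For every $\varphi\in C_0^\infty(\mathcal U)$, the operator $\varphi S\varphi$ differs by a compact term from the PDO with the amplitude $\varphi(x)\varphi(x')\ba$. We calculate $\Sigma_{x_0}(a)$ in this chart.

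\begin{proposition}\label{manif}
Under these assumptions, $\ess(S)=\bigcup_{x_0}\Sigma_{x_0}(a)$.
\end{proposition}
\begin{proof}
Fix $x_0$, take $\varphi=1$ near $x_0$, and let $A$ be the corresponding PDO. If $\mu\in\Sigma_{x_0}(a)$, then a Weyl sequence for $A-\mu$ supported close to $x_0$ is also a Weyl sequence for $S-\mu$.

Conversely, let $\mu$ belong to none of the sets $\Sigma_{x_0}(a)$, and let $u_j$ be a Weyl sequence for $S-\mu$. Choose $\chi$ and $\varphi_0$ such that (\ref{ell}) holds, $\varphi=1$ near $\supp\chi$, $\chi=1$ on $\supp\varphi_0$ and $\varphi_0=1$ near $x_0$. The amplitude of $[A,\varphi_0]$ vanishes on the diagonal, so this operator is compact by Proposition \ref{bdd}. Hence $A\varphi_0-\varphi_0S$ is compact and $(A-\mu)\varphi_0u_j\to0$. By Proposition \ref{upper}, $\varphi_0u_j\to0$. As $x_0$ is arbitrary, $u_j\to0$, a contradiction. For the same reason $S^*-\bar\mu$ has no Weyl sequence, and so $S-\mu$ is Fredholm.
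\end{proof}

\sub{5.2} We say that a function has {\it order} $-s$ if its derivatives $\partial_x^\alpha$ are $O(|x|^{-s-|\alpha|})$ as $|x|\to\infty$, for all $\alpha$. Let $d\ge2$ and let $V\in C^\infty(\R^d)$ be a real potential of order $-\rho$, $0<\rho<1$. We denote by $S(k)$ the scattering matrix of the pair $-\Delta$, $-\Delta+V$ at the energy $k^2>0$. It is a unitary operator in $L_2(\mathbb S^{d-1})$. It is defined by wave operators with stationary modifiers, whose phases $\la x,\xi\ra+\Phi_\pm(x,\xi)$ are approximate solutions of the eikonal equation. We quote without proof the following facts from \cite{RY,Y3} (see \cite{Y2} for $\rho>1/2$). They are the only results of scattering theory that we use.

\medskip\noindent
(a) Let $\xi=k\omega$, $|\omega|=1$. In the cones $\Gamma_\pm=\{x:\pm\la x,\omega\ra\ge-|x|/2\}$, uniformly in $\omega$, the smooth real functions $\Phi_\pm$ and their derivatives in $\xi$ have order $1-\rho$, and
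\[
q_\pm=2k\la\omega,\nabla\Phi_\pm\ra+|\nabla\Phi_\pm|^2+V
\]
has order $-\rho_1$ for some $\rho_1>1$. If $\rho>1/2$, one can take $\Phi_\pm=(2k)^{-1}\phi_\pm$, where
\[
\phi_\pm(x,\omega)=\pm\int_0^\infty\bigl(V(x\pm t\omega)-V(\pm t\omega)\bigr)dt .
\]

\noindent
(b) The kernel of $S(k)$ is smooth off the diagonal. Let $\Pi_{\omega_0}$ be the hyperplane orthogonal to a unit vector $\omega_0$. For $\omega,\omega'$ near $\omega_0$, the operator $S(k)$ is given, up to a compact term, by the kernel
\[
\Bigl(\frac{k}{2\pi}\Bigr)^{d-1}\int_{\Pi_{\omega_0}}e^{ik\la y,\omega'-\omega\ra+i\Theta(y,\omega,\omega')}\sigma(y,\omega,\omega')\,dy .
\]
Here $\Theta=\Phi_-(y,k\omega')-\Phi_+(y,k\omega)$ for large $|y|$, the function $\sigma$ is of class $\Sy^0$ in the variable $y$, and $\sigma-\la\omega+\omega',\omega_0\ra/2\to0$ uniformly as $|y|\to\infty$.

\medskip
Let us take the projection of $\omega$ on $\Pi_{\omega_0}$ as a coordinate and $-ky$ as the dual variable. The surface measure has the density $\la\omega,\omega_0\ra^{-1}$. So Proposition \ref{manif} applies, with $b\to1$ at infinity. It shows that $\ess(S(k))$ consists of the limit values of
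\begin{equation}\label{limits}
e^{i\Theta(y,\omega,\omega)},\qquad y\in\Pi_{\omega_0},\quad |y|\to\infty,\quad \omega\to\omega_0,
\end{equation}
for all $\omega_0\in\mathbb S^{d-1}$.

\sub{5.3} We wish to express this set in terms of function (\ref{xray}). Note that $\bV=\phi_+-\phi_-$ and $\bV(x+t\omega,\omega)=\bV(x,\omega)$. For $\rho\le1/2$, the difference between $2k\Theta(y,\omega,\omega)$ and $-\bV$ need not be bounded. To exclude a cancellation between them, we recover the decay of $V$ from a bound on $\bV$. Inversion of integrals over lines was used in inverse long-range scattering by Weder and Yafaev \cite{WY}.

\begin{lemma}\label{radon}
Let $0<s\le1$ and $|\bV(x,\omega)|\le C\la x\ra^{1-s}$ for all $x,\omega$. Then $V$ has order $-s'$ for every $s'<s$.
\end{lemma}
\begin{proof}
The function $Y(x)=\int\bV(x,\omega)\,d\omega$ is $O(\la x\ra^{1-s})$, and $\nabla Y=2|x|^{1-d}*\nabla V$. Choose $\varphi$ with $\hat\varphi\in C_0^\infty(\R^d\setminus\{0\})$ generating a Littlewood--Paley decomposition, and put $\varphi_L=L^{-d}\varphi(\cdot/L)$. Since $V$ is continuous and tends to zero at infinity,
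\[
V=\sum_{L=2^j,\ j\in\mathbb Z}\varphi_L*V
\]
pointwise. The Fourier transform of $|x|^{1-d}$ is a multiple of $|\xi|^{-1}$. Hence $\varphi=2h*|x|^{1-d}$ for some $h$ with $\hat h\in C_0^\infty(\R^d\setminus\{0\})$. The function $h_L*Y-L\varphi_L*V$ has zero gradient, and its Fourier transform vanishes near the origin, so it is zero. Consequently, for $|x|\ge1$,
\[
|(\varphi_L*V)(x)|\le CL^{-1}(|x|+L)^{1-s}.
\]
On the other hand, $V(x-y)$ differs from its Taylor polynomial in $y$ of degree $N-1$ by at most $C_N(|y|/|x|)^N$, for all $y$. As all moments of $\varphi$ vanish,
\[
|(\varphi_L*V)(x)|\le C_N(L/|x|)^N .
\]
We use the first bound for $L\ge|x|^{1-\delta}$ and the second for $L<|x|^{1-\delta}$. This gives $V=O(|x|^{\delta-s})$ for every $\delta>0$. Finally, all derivatives of the functions $y\mapsto V(x+|x|y)$ are bounded on the ball $|y|\le1/2$ uniformly in $x$. The estimates on the derivatives of $V$ follow by interpolation.
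\end{proof}

\sub{5.4} Suppose that $\ess(S(k))$ omits a point $\mu\in\T$ for some $k>0$. Then, for every $\omega_0$, function (\ref{limits}) is different from $\mu$ on a set
\begin{equation}\label{patch}
y\in\Pi_{\omega_0},\qquad |y|\ge R,\qquad |\omega-\omega_0|<\delta .
\end{equation}
This set has at most two connected components, so $\Theta(y,\omega,\omega)$ is bounded on it. Let us deduce that $\bV$ is bounded.

Assume that $V$ has order $-s$ and that $\nabla\Phi_\pm$ has order $-s$ in $\Gamma_\pm$, where $0<s<1$, $s\ne1/2$. Initially this is so for any such $s\le\rho$. The function $Z_\pm=2k\Phi_\pm-\phi_\pm$ satisfies
\[
\la\omega,\nabla Z_\pm\ra=q_\pm-|\nabla\Phi_\pm|^2,
\]
and $\nabla Z_\pm\to0$ at infinity in $\Gamma_\pm$. If $x\in\Gamma_\pm$ and $t\ge0$, then $x\pm t\omega\in\Gamma_\pm$ and $|x\pm t\omega|\ge c(|x|+t)$. Therefore
\[
\nabla Z_\pm(x)=\mp\int_0^\infty\nabla\bigl(q_\pm-|\nabla\Phi_\pm|^2\bigr)(x\pm t\omega)\,dt
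\]
has order $-\min\{2s,\rho_1\}$ in $\Gamma_\pm$. Integrating along rays, we find that $Z_\pm=O(|x|^{1-s_1})$, where $s_1=\min\{2s,1\}$. For small $\delta$ the points $y$ in (\ref{patch}) lie in both cones, and
\[
\bV(y,\omega)=-2k\Theta(y,\omega,\omega)+Z_--Z_+=O(|y|^{1-s_1}).
\]
Every line with a direction $\omega$ close to $\omega_0$ meets $\Pi_{\omega_0}$ at a point whose norm is comparable to the distance from the line to the origin. Covering the sphere by finitely many neighbourhoods, we obtain
\[
|\bV(x,\omega)|\le C\la x\ra^{1-s_1}\qquad\hbox{for all }x,\omega .
\]
If $s>1/2$, this means that $\bV$ is bounded. If $s<1/2$, then by Lemma \ref{radon} the potential $V$ has order $-s'$ for every $s'<2s$. The same is then true of $\nabla\phi_\pm$ and of $2k\nabla\Phi_\pm=\nabla\phi_\pm+\nabla Z_\pm$ in $\Gamma_\pm$. So we can repeat the argument with $s$ replaced by any $s'\in(3s/2,2s)$, $s'\ne1/2$. After finitely many steps we reach $s>1/2$, and hence $\bV$ is bounded.

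Conversely, if $\bV$ is bounded, then Lemma \ref{radon} with $s=1$ shows that $V$ has order $-\rho$ for every $\rho<1$. In this case we may take $\Phi_\pm=(2k)^{-1}\phi_\pm$, and then $\Theta(y,\omega,\omega)=-(2k)^{-1}\bV(y,\omega)$ in (\ref{limits}). We have proved the following alternative.

\begin{theorem}\label{scat}
Let $d\ge2$, and let $V$ be a smooth real potential of order $-\rho$ for some $\rho>0$.

{\rm (i)} If function $(\ref{xray})$ is unbounded, then the spectrum of $S(k)$ is the whole unit circle for every $k>0$. This is the case, in particular, if $|x|^sV(x)$ is unbounded for some $s<1$.

{\rm (ii)} If function $(\ref{xray})$ is bounded, then $V$ has order $-s$ for every $s<1$. For the phases $\Phi_\pm=(2k)^{-1}\phi_\pm$, the set $\ess(S(k))$ consists of the limit values of $\exp(-i\bV(y,\omega)/2k)$ as $|y|\to\infty$, $y\perp\omega$. It is different from $\T$ if $2\pi k>\sup|\bV|$.
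\end{theorem}

Once the decay of $V$ is known, the description of the spectrum in (ii) belongs to the range $\rho>1/2$ of \cite{Y2,N2}, where the standard calculus applies. Part (i) for $\rho\le1/2$ requires the results of Section 4.

\begin{thebibliography}{99}

\bibitem{AL} A. Antonevich, A. Lebedev, {\it Functional differential equations I. $C^*$-theory}, Longman, Harlow, 1994.

\bibitem{AF} K. Asada, D. Fujiwara, On some oscillatory integral transformations in $L^2(\R^n)$, Japan. J. Math. {\bf 4} (1978), 299--361.

\bibitem{CGN} E. Cordero, K. Gr\"ochenig, F. Nicola, Approximation of Fourier integral operators by Gabor multipliers, arXiv:1107.2050.

\bibitem{CF} A. C\'ordoba, C. Fefferman, Wave packets and Fourier integral operators, Comm. Partial Differential Equations {\bf 3} (1978), 979--1005.

\bibitem{Go} I. C. Gohberg, On the theory of multidimensional singular integral equations, Soviet Math. Dokl. {\bf 1} (1960), 960--963.

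\bibitem{Gr} V. V. Grushin, Pseudodifferential operators on $\R^n$ with bounded symbols, Funct. Anal. Appl. {\bf 4} (1970), 202--212.

\bibitem{JM} N. Jara, M. M\u{a}ntoiu, Gohberg lemma and spectral results for pseudodifferential operators on locally compact Abelian groups, arXiv:2306.17687.

\bibitem{N1} S. Nakamura, Long-range scattering matrix for Schr\"odinger-type operators, arXiv:1804.05488.

\bibitem{N2} S. Nakamura, Remarks on scattering matrices for Schr\"odinger operators with critically long-range perturbations, arXiv:1804.05489.

\bibitem{RY} Ph. Roux, D. Yafaev, The scattering matrix for the Schr\"odinger operator with a long-range electromagnetic potential, J. Math. Phys. {\bf 44} (2003), 2762--2786.

\bibitem{WY} R. Weder, D. Yafaev, Inverse scattering at a fixed energy for long-range potentials, arXiv:math-ph/0610016.

\bibitem{Y1} D. Yafaev, A class of pseudo-differential operators with oscillating symbols, arXiv:math/9806095.

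\bibitem{Y2} D. Yafaev, The scattering amplitude for the Schr\"odinger equation with a long-range potential, Comm. Math. Phys. {\bf 191} (1998), 183--218.

\bibitem{Y3} D. Yafaev, High energy and smoothness asymptotic expansion of the scattering amplitude, J. Funct. Anal. {\bf 202} (2003), 526--570.

\bibitem{Z} M. Zworski, {\it Semiclassical analysis}, Amer. Math. Soc., Providence, 2012.

\end{thebibliography}

\end{document}
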